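\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{lastremark}{Final remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\baselineskip=16pt

\title[Arithmetic chaos and Zaremba fractions]
{Arithmetic chaos and Zaremba fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A55; Secondary 11J06, 11R11}
\keywords{Periodic continued fractions, real quadratic fields, closed
geodesics, Zaremba's conjecture.}

\begin{abstract}
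The arithmetic chaos conjecture of C.~T.~McMullen, in the form stated
by J.~Bourgain and A.~Kontorovich, predicts that there is an absolute
constant $A$ such that each real quadratic field contains
exponentially many periodic continued fractions with partial
quotients at most $A$. We deduce it from a counting theorem for
rational numbers with bounded partial quotients, which we quote from
a recent preprint of I.~D.~Shkredov. More precisely, for each
$\delta>0$, there are constants $A$ and $C$ such that, for any real
quadratic field $K$ and any $L$ exceeding $C$ times its regulator, the
modular surface carries at least $e^{(1/4-\delta)L}$ closed geodesics
defined over $K$, all of the same length at most $L$, whose partial
quotients do not exceed $A$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper compares two counting problems about continued fractions
with bounded partial quotients. In one of them, a real quadratic field
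$K$ is given and one looks for the periodic continued fractions
\begin{equation}
 \label{intro:eq}
 [0,\overline{a_1,\dots,a_\ell}\,]\in K
 \quad\text{with}\quad 1\le a_1,\dots,a_\ell\le A.
\end{equation}
They encode the closed geodesics of the modular surface which are
defined over $K$ and stay away from the cusp. S.~M.~J.~Wilson
\cite{Wi} and C.~T.~McMullen \cite{Mc1} showed that there are
infinitely many of them when $A$ is large enough in terms of $K$.
Further explicit families were found by P.~Mercat \cite{Me} and,
recently, for $K=\bQ(\sqrt{127})$ and $A=4$, by S.~Kadyrov, A.~Kazin,
A.~Orynbassar and N.~Shynarbek \cite{KKOS}. Under the name of
\emph{arithmetic chaos}, McMullen \cite{Mc2} proposed that these
numbers are in fact exponentially abundant. Following J.~Bourgain and
A.~Kontorovich \cite{BK2}, we understand by the \emph{arithmetic chaos
conjecture} the existence of an absolute constant $A$ such that, for
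each $K$, the number of continued fractions \eqref{intro:eq} grows
exponentially with the bound imposed on the period length. As far as
we know, exponential growth has not been recorded for any field, even
with $A$ depending on the field.

In the other problem, an integer $q\ge 2$ is given and one asks for
the number $Z_M(q)$ of reduced fractions $a/q$ in $(0,1)$ whose
partial quotients are at most $M$. Zaremba's conjecture states that
$Z_M(q)\ge 1$ for all $q$, with an absolute constant $M$. Bourgain and
Kontorovich \cite{BK1} proved this for a set of integers $q$ of
density one. In 2026, I.~D.~Shkredov \cite{Sh} announced the estimate
$Z_M(q)\ge q^{1-O(1/M)}$ for three classes of denominators, one of
which consists of the integers without small prime factors. Building
on his method, X.~Zhang \cite{Zh} then announced the inequality
$Z_M(q)\ge 1$ for all $q$.

The closest earlier result connecting the two problems is due to
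Mercat \cite[Thm.~1.11]{Me}. He showed that Zaremba's conjecture
yields infinitely many numbers \eqref{intro:eq} in each field $K$,
with $A$ independent of $K$. Shkredov also points out in \cite{Sh}
that the number of numerators is relevant to McMullen's questions.
Here we turn Mercat's implication into an inequality between the two
counting functions, and we show that each field supplies enough
denominators to which Shkredov's estimate applies. This gives the
arithmetic chaos conjecture with a rate of growth which does not
depend on the field. For each $\delta>0$, with $A$ depending only on
$\delta$, we find at least $e^{(1/4-\delta)L}$ closed geodesics over
$K$ of a common length at most $L$, as soon as $L$ exceeds a fixed
multiple of the regulator of $K$.

The only deep ingredient is Shkredov's estimate, reproduced as
Theorem \ref{main:thm:Sh} below. It comes from a preprint, and we have
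not been able to verify its proof, whose delicate point is the control
of the partial quotients in the middle of the expansion. Theorem
\ref{main:thm} and its corollaries are therefore conditional on that
statement. Nothing in Sections 2 to 4 depends on it.

Section 2 recalls the dictionary between quadratic numbers and closed
geodesics. In Section 3, we attach a quadratic number to each fraction
$a/q$, and we compute its continued fraction expansion and the length
of its geodesic. The construction is a variant of Mercat's and, like
his, it is related to the folding lemma of M.~Mend\`es France
\cite{MF}. In Section 4, we produce suitable denominators $q$ from the
units of $K$. The main result is proved in Section 5.

\section{Quadratic numbers and closed geodesics}
\label{sec:geo}

The facts collected here are classical; see \cite{Se}, \cite{Mc1} and
\cite[Appendix 1]{CF}. We view quadratic fields as subfields of $\bR$,
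we denote by $\bar\xi$ the conjugate of a real quadratic number $\xi$,
and we put $\gamma=(1+\sqrt5)/2$.

For each real quadratic irrational $\xi$, the geodesic of the upper
half-plane $\bH$ going from $\bar\xi$ to $\xi$ projects to an oriented
closed geodesic $G(\xi)$ of the modular surface
$\SL_2(\bZ)\backslash\bH$. Closed geodesics are always taken to be
primitive. We say that $G(\xi)$ is \emph{defined over} the field
$\bQ(\xi)$. We have $G(\xi)=G(\zeta)$ if and only if $\xi$ and $\zeta$
lie in the same orbit of $\SL_2(\bZ)$. The length of $G(\xi)$ is
$2\log u$, where $u$ is the smallest unit of norm $1$ of $\bQ(\xi)$
such that
\begin{equation}
 \label{geo:eq:unit}
 u>1 \et u\,(\bZ+\bZ\xi)=\bZ+\bZ\xi.
\end{equation}

By Serret's theorem, two numbers in the same orbit have continued
fraction expansions with a common tail. So the period of $\xi$ depends
only on $G(\xi)$, up to cyclic permutation.

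\begin{definition}
The closed geodesic $G(\xi)$ is \emph{$A$-bounded} if all partial
quotients in the period of $\xi$ are at most $A$.
\end{definition}

Each lift to $\bH$ of an $A$-bounded closed geodesic is a half-circle
of diameter at most $A+2$. Thus these geodesics all lie in one compact
subset of the modular surface, which depends only on $A$.

\begin{lemma}
\label{geo:lemma}
Let $\xi=[0,\overline{a_1,\dots,a_\ell}\,]$. There are at most $\ell$
numbers of the form $\zeta=[0,\overline{b_1,\dots,b_m}\,]$ with
$G(\zeta)=G(\xi)$.
\end{lemma}

\begin{proof}
The sequences $a_1,a_2,\dots$ and $b_1,b_2,\dots$ are purely periodic
and have a common tail. So the second one is a shift of the first, and
the first one has at most $\ell$ distinct shifts.
\end{proof}

\section{From rational numbers to quadratic numbers}
\label{sec:fold}

Throughout this section, $q\ge 3$ is an odd integer. We put
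\[
 K=\bQ\big(\sqrt{q^2-1}\big) \et \eta=q+\sqrt{q^2-1}.
\]
Then $\eta$ is a unit of $K$ of norm $1$, and
\begin{equation}
 \label{fold:eq:eta}
 \eta+\eta^{-1}=2q, \qquad q<\eta<2q.
\end{equation}
Let $R$ denote the set of integers $a$ prime to $q$ with $0<a<q$. For
each $a\in R$, let $a^*$ be the element of $R$ with
$aa^*\equiv -1 \pmod q$, so that $(a^*)^*=a$. We define
\[
 \xi_a=\frac{a-\eta^{-1}}{q}.
\]
These are distinct irrational elements of $K$ in the interval $(0,1)$.

Each rational number of $(0,1)$ has exactly two continued fraction
expansions,
\begin{equation}
 \label{fold:eq:two}
 [0,b_1,\dots,b_{r-1},b_r]=[0,b_1,\dots,b_{r-1},b_r-1,1]
 \quad\text{with}\quad b_r\ge 2.
\end{equation}
For the fraction $a/q$, we set $M(a)=\max\{b_1,\dots,b_r\}$, and
$Z_M(q)$ is the number of $a\in R$ with $M(a)\le M$. Exactly one of
the two expansions takes the form $a/q=[0,c_1,\dots,c_s]$ with $s$
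odd. We denote the word $(c_1,\dots,c_s)$ by $W(a)$.

\begin{proposition}
\label{fold:prop:cf}
For each $a\in R$, we have
\[
 \xi_a=\big[\,0,\overline{W(a),\,1,\,W(a^*),\,1}\,\big].
\]
\end{proposition}

\begin{proof}
Write $W(a)=(c_1,\dots,c_s)$ and let $p'/q'=[0,c_1,\dots,c_{s-1}]$ be
the penultimate convergent of $a/q$, with $p'=0$ and $q'=1$ when
$s=1$. We have $0<q'<q$ and, since $s$ is odd, $aq'-qp'=1$. This gives
$a^*=q-q'$. For any real $\theta>0$, it also gives
\[
 [0,c_1,\dots,c_s,\theta]
 =\frac{a\theta+p'}{q\theta+q'}
 =\frac aq-\frac1{q(q\theta+q')}.
\]
Take $\theta=1+\xi_{a^*}$. By \eqref{fold:eq:eta}, we find
\[
 q\theta+q'=q+(q-q')-\eta^{-1}+q'=\eta,
\]
and so $\xi_a=[0,W(a),1+\xi_{a^*}]$. As $0<\xi_{a^*}<1$, the partial
quotients of $\xi_a$ consist of $W(a)$, then $1$, then those of
$\xi_{a^*}$. The same holds with $a$ and $a^*$ interchanged, which
proves the formula.
\end{proof}

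For instance, for $q=9$ and $a=2$, we have $a^*=4$, $W(2)=(4,1,1)$ and
$W(4)=(2,3,1)$, thus
\[
 \frac{4\sqrt5-7}{9}=[0,\overline{4,1,1,1,2,3,1,1}\,].
\]

\begin{corollary}
\label{fold:cor}
For each $a\in R$, the partial quotients of $\xi_a$ are at most
$M(a)+2$, and its period has length at most $4+2\log q/\log\gamma$.
\end{corollary}

\begin{proof}
Keep the notation of the preceding proof. The entries of $W(a)$ are at
most $M(a)$. Since $q'/q=[0,c_s,\dots,c_1]$, we have
\[
 \frac{a^*}{q}=1-\frac{q'}{q}
 =\begin{cases}
   [0,1,c_s-1,c_{s-1},\dots,c_1] &\text{if $c_s\ge 2$,}\\
   [0,c_{s-1}+1,c_{s-2},\dots,c_1] &\text{if $c_s=1$,}
  \end{cases}
\]
where $s\ge3$ in the second case because $a/q<1$. This expansion has
entries at most $M(a)+1$. Passing to the other expansion of the same
number by \eqref{fold:eq:two} increases the largest entry by at most
$1$. So the entries of $W(a^*)$ are at most $M(a)+2$.

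The denominator of $[0,c_1,\dots,c_s]$ is at least $\gamma^{s-1}$.
Therefore $W(a)$, and likewise $W(a^*)$, has length at most
$1+\log q/\log\gamma$. Both assertions now follow from Proposition
\ref{fold:prop:cf}.
\end{proof}

We turn to the lengths of the corresponding geodesics.

\begin{lemma}
\label{fold:lemma:length}
If $a\in R$ satisfies $a\neq a^*$, then $G(\xi_a)$ has length
$4\log\eta$.
\end{lemma}

\begin{proof}
For each $b\in R$, put $\Lambda_b=q(\bZ+\bZ\xi_b)$. Since
$-\eta^{-1}=\eta-2q$, we have
\[
 \Lambda_b=\bZ q+\bZ(b+\eta)
 =\{\,x+y\eta\,;\ x,y\in\bZ,\ x\equiv by \!\!\pmod q\,\}.
\]
These are distinct subgroups of index $q$ in the ring $\bZ[\eta]$. If
$x+y\eta\in\Lambda_b$, then
\[
 \eta(x+y\eta)=-y+(x+2qy)\eta
 \et
 b^*(x+2qy)\equiv b^*by\equiv -y \pmod q.
\]
So $\eta\Lambda_b\subseteq\Lambda_{b^*}$, with equality because $\eta$
is a unit of $\bZ[\eta]$. In particular, we have
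$\eta^2\Lambda_a=\Lambda_a$ and $\eta\Lambda_a\neq\Lambda_a$.

Now let $u>1$ be any unit of $K$ of norm $1$ with
$u\Lambda_a=\Lambda_a$. Then $qu\in\Lambda_a\subset\bZ[\eta]$. We also
have $fu\in\bZ[\eta]$, where $f$ is the index of $\bZ[\eta]$ in the
ring of integers of $K$. As $f$ divides the discriminant $4(q^2-1)$ of
$\bZ[\eta]$ and $q$ is odd, the integers $f$ and $q$ are relatively
prime. Hence $u\in\bZ[\eta]$, which means that $u=x+y\sqrt{q^2-1}$ for
a solution in positive integers of $x^2-(q^2-1)y^2=1$. The fundamental
solution of this Pell equation is $(q,1)$, and so $u$ is a positive
power of $\eta$. Thus the smallest unit of norm $1$ satisfying
\eqref{geo:eq:unit} for $\xi=\xi_a$ is $\eta^2$.
\end{proof}

We can now state the inequality which links our two problems. As
usual, $\omega(q)$ is the number of distinct prime factors of $q$.

\begin{theorem}
\label{fold:thm}
Let $M\ge 1$ be an integer. The number of $(M+2)$-bounded closed
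geodesics defined over $K$ whose length is $4\log\eta$ is at least
\[
 \frac{Z_M(q)-2^{\omega(q)}}{4+5\log q}.
\]
\end{theorem}

\begin{proof}
As $q$ is odd, the congruence $a^2\equiv-1\pmod q$ has at most
$2^{\omega(q)}$ solutions in $R$. So there are at least
$Z_M(q)-2^{\omega(q)}$ elements $a$ of $R$ with $M(a)\le M$ and
$a\neq a^*$. For each of them, $G(\xi_a)$ is $(M+2)$-bounded by
Corollary \ref{fold:cor}, and has length $4\log\eta$ by Lemma
\ref{fold:lemma:length}. The numbers $\xi_a$ are distinct and, since
$2/\log\gamma<5$, their periods have length at most $4+5\log q$. By
Lemma \ref{geo:lemma}, at most $4+5\log q$ of them define the same
geodesic.
\end{proof}

\section{Denominators attached to a quadratic field}
\label{sec:units}

Let $K$ be a real quadratic field, let $\cO_K$ be its ring of
integers, and let $\epsilon_K$ be its smallest unit of norm $1$ with
$\epsilon_K>1$. Then $\log\epsilon_K$ is the regulator of $K$ or twice
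the regulator. Since the trace of $\epsilon_K$ is at least $3$, we
have
\begin{equation}
 \label{units:eq}
 \epsilon_K\ge\gamma^2.
\end{equation}

To apply Section \ref{sec:fold} to this field, we need $2q$ to be the
trace of a power of $\epsilon_K$. These traces are too sparse for a
result about almost all denominators to be of use, and it is not known
whether infinitely many of them are square-free. However, it is easy
to keep small primes out of $q$, uniformly in $K$.

\begin{lemma}
\label{units:lemma}
For each integer $P\ge 2$, there is an integer $k_0\ge1$, depending
only on $P$, with the following property. For any real quadratic field
$K$ and any positive multiple $k$ of $k_0$, we have
\[
 \epsilon_K^k=q+\sqrt{q^2-1}
\]
for an odd integer $q\ge 3$ all of whose prime factors exceed $P$.
\end{lemma}

\begin{proof}
Let $Q$ be the product of the primes $p\le P$, and put $k_0=(4Q^2)!$.
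The ring $\cO_K/2Q\cO_K$ has $4Q^2$ elements, so the order of its
group of units divides $k_0$. For each positive multiple $k$ of $k_0$,
we may therefore write $\epsilon_K^k=1+2Q\theta$ with
$\theta\in\cO_K$. The conjugate of $\epsilon_K^k$ being
$\epsilon_K^{-k}$, we find that
\[
 q:=\frac{\epsilon_K^k+\epsilon_K^{-k}}{2}=1+Q(\theta+\bar\theta)
\]
is an integer with $q>1$ and $q\equiv1\pmod Q$. It has no prime factor
$p\le P$, and in particular it is odd. Finally, $\epsilon_K^k$ is the
larger root of $T^2-2qT+1$.
\end{proof}

\section{Arithmetic chaos}
\label{sec:main}

For each integer $M\ge 2$, let $w_M$ denote the Hausdorff dimension of
the set of numbers in $(0,1)$ whose partial quotients are at most $M$.
By a theorem of V.~Jarn\'ik \cite{Ja}, $w_M$ tends to $1$ as
$M\to\infty$. The following is the part of \cite[Thm.~8]{Sh} which
concerns denominators without small prime factors. We use it as
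quoted, with the reservation expressed in the introduction.

\begin{theorem}[Shkredov]
\label{main:thm:Sh}
There are absolute constants $M_0$ and $P$ such that, for each integer
$M\ge M_0$, we have
\[
 Z_{100M}(q)\ge q^{2w_M-1-o(1)}
\]
as $q$ tends to infinity through the integers all of whose prime
factors exceed $P$.
\end{theorem}

We may assume that $P$ is an integer with $P\ge2$, and we let $k_0$ be
the corresponding integer from Lemma \ref{units:lemma}. It is an
absolute constant. For the rest of the section, we fix $\delta$ with
$0<\delta<1/4$, we choose $M\ge M_0$ with $2w_M-1>1-\delta$, and we put
\[
 A=100M+2.
\]
By Theorem \ref{main:thm:Sh}, there exists $q_0$, depending only on
$\delta$, such that
\begin{equation}
 \label{main:eq:Z}
 Z_{A-2}(q)\ge q^{1-\delta}
\end{equation}
for each $q\ge q_0$ with no prime factor $p\le P$. Since
$2^{\omega(q)}=q^{o(1)}$, we may enlarge $q_0$ so that moreover
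\begin{equation}
 \label{main:eq:loss}
 \frac{q^{1-\delta}-2^{\omega(q)}}{4+5\log q}\ge(2q)^{1-2\delta}
 \quad\text{for each $q\ge q_0$.}
\end{equation}

\begin{theorem}
\label{main:thm}
There is a constant $C$, depending only on $\delta$, with the
following property. For each real quadratic field $K$ and each real
number $L\ge C\log\epsilon_K$, there are at least $e^{(1/4-\delta)L}$
closed geodesics which are defined over $K$, are $A$-bounded, and
share the same length, at most equal to $L$.
\end{theorem}

\begin{proof}
Suppose that $C\ge 2k_0/\delta$. Let $k$ be the largest multiple of
$k_0$ with $4k\log\epsilon_K\le L$, and put $\eta=\epsilon_K^k$. Then
we have
\begin{equation}
 \label{main:eq:eta}
 L\ge 4\log\eta>L-4k_0\log\epsilon_K\ge(1-2\delta)L.
\end{equation}
In particular $k$ is positive. By Lemma \ref{units:lemma}, we can
write $\eta=q+\sqrt{q^2-1}$ for an odd integer $q\ge3$ with no prime
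factor $p\le P$, and $K=\bQ(\sqrt{q^2-1})$. Using \eqref{fold:eq:eta},
\eqref{main:eq:eta} and \eqref{units:eq}, we get
\[
 2q>\eta>e^{L/8}\ge\gamma^{C/4}.
\]
So $q\ge q_0$ provided that $C$ is large enough in terms of $\delta$.
Theorem \ref{fold:thm}, combined with \eqref{main:eq:Z} and
\eqref{main:eq:loss}, then shows that the number of $A$-bounded closed
geodesics over $K$ of length $4\log\eta$ is at least
\[
 (2q)^{1-2\delta}
 >\eta^{1-2\delta}
 >e^{(1-2\delta)^2L/4}
 \ge e^{(1/4-\delta)L}. \qedhere
\]
\end{proof}

Counting by period length instead, and taking for example
$\delta=1/8$, we obtain the arithmetic chaos conjecture in the form
given in the introduction.

\begin{corollary}
\label{main:cor:periods}
There is a constant $C'$, depending only on $\delta$, with the
following property. For each real quadratic field $K$ and each integer
$n\ge C'\log\epsilon_K$, the field $K$ contains at least
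$\gamma^{(1/2-\delta)n}$ numbers
\[
 [0,\overline{a_1,\dots,a_\ell}\,]
 \quad\text{with}\quad \ell\le n \et 1\le a_1,\dots,a_\ell\le A.
\]
\end{corollary}

\begin{proof}
Let $k$ be the largest multiple of $k_0$ with
$\epsilon_K^k\le\gamma^{(n-4)/2}$, and put $\eta=\epsilon_K^k$. In view
of \eqref{units:eq}, if $C'$ is large enough in terms of $\delta$, we
have
\[
 \frac{\eta}{2}>\frac{\gamma^{(n-4)/2}}{2\epsilon_K^{k_0}}
 \ge\gamma^{(1-\delta)n/2}\ge q_0.
\]
Then $k$ is positive, and Lemma \ref{units:lemma} gives
$\eta=q+\sqrt{q^2-1}$ for an integer $q>\eta/2$ to which
\eqref{main:eq:Z} applies. So the number of $\xi_a\in K$ with
$M(a)\le A-2$ is at least
\[
 q^{1-\delta}\ge\gamma^{(1-\delta)^2n/2}\ge\gamma^{(1/2-\delta)n}.
\]
By Proposition \ref{fold:prop:cf} and Corollary \ref{fold:cor}, these
numbers have the required form, with partial quotients at most $A$ and
with period length at most $4+2\log\eta/\log\gamma\le n$.
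\end{proof}

The same numbers are also spread over a large part of the unit
interval.

\begin{corollary}
\label{main:cor:dim}
For each real quadratic field $K$, the set of numbers \eqref{intro:eq}
has upper box dimension at least $1-\delta$.
\end{corollary}

\begin{proof}
Lemma \ref{units:lemma} provides arbitrarily large integers $q$ with
$K=\bQ(\sqrt{q^2-1})$ for which \eqref{main:eq:Z} holds. For each of
them, the set contains at least $q^{1-\delta}$ numbers $\xi_a$, and
any two of these differ by a non-zero multiple of $1/q$.
\end{proof}

\begin{remark}
Much less than Theorem \ref{main:thm:Sh} is needed for exponential
growth. Suppose only that, for some $M$ and some $c>0$, the estimate
$Z_M(q)\ge q^c$ holds for all large integers $q$ of the form
$(\epsilon_K^k+\epsilon_K^{-k})/2$ with $k$ divisible by a fixed
integer. Then the above proofs give $e^{(c/4-o(1))L}$ closed geodesics
over $K$ which are $(M+2)$-bounded and have length at most $L$.
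\end{remark}

\begin{lastremark}
The constant $A$ obtained here is very large, and McMullen's question
whether $A=2$ works for each field remains open, even if one only asks
for infinitely many numbers \eqref{intro:eq}. We also expect that the
exponent $1/4$ of Theorem \ref{main:thm} can be replaced by $1/2$,
which is the rate of growth of the set of all closed geodesics defined
over $K$. The present construction cannot achieve this, as it provides
fewer than $q$ geodesics of length about $4\log q$.
\end{lastremark}

\end{document}
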